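\documentclass[10pt, oneside]{amsart}

\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate, 1]{label=\upshape (\arabic*)}
\setlist{leftmargin=2.5em}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\newcommand*{\Homeo}{\operatorname{Homeo}}
\newcommand*{\diam}{\operatorname{diam}}
\newcommand*{\cov}{\operatorname{cov}}
\newcommand*{\reach}{\operatorname{reach}}
\newcommand*{\cl}{\operatorname{cl}}
\newcommand*{\id}{\mathrm{id}}

\title[Multiple Homogeneity from Relations]{Multiple Homogeneity from Relations on Continua: From two points to finitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

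\begin{document}

\begin{abstract}
Ungar's work in the 1970s left open whether a $2$-homogeneous metric continuum must be $n$-homogeneous for every $n$, or equivalently countable dense homogeneous. We prove that it must, provided that the Effros theorem for pairs holds with a weak quantitative bound. In a metric of finite box dimension, for instance, it is enough that a point can be moved by $t$, while a distant point is fixed, by a homeomorphism within $(\log 1/t)^{-c}$ of the identity. Nothing is assumed about the regularity or the supports of the homeomorphisms.

More generally, a closed $2$-transitive group of homeomorphisms satisfying such a bound, on a continuum other than the circle, is either locally compact or $n$-transitive for every $n$. The proof replaces homeomorphisms by closed relations and shortens words in these relations by counting. Without the bound the problem remains open.
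\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

One of the oldest aims of continuum theory is to understand the continua that look the same at all of their points. Classical examples are the circle, the pseudoarc and the Menger curve. The last two have since been recovered as limits of finite graphs, by Irwin and Solecki \cite{IS06} and by Panagiotopoulos and Solecki \cite{PS22}. Barto\v{s}, Bice and Vignati \cite{BBV24} developed a version of this theory in which maps between graphs give way to relations, with the aim of reading properties of the limit directly from finite data. In such constructions homogeneity comes from a back-and-forth argument, which may be run with one marked point, with two, or with any finite number. It is natural to ask how much each additional point adds.

A space is \emph{$n$-homogeneous} if any $n$-element subset can be taken to any other by a homeomorphism. It is \emph{countable dense homogeneous} if the same holds for countable dense subsets. The second point adds a great deal. Ungar \cite{Ung75} showed that $2$-homogeneous continua are locally connected, which rules out the pseudoarc, and even the square of the Menger curve fails to be $2$-homogeneous \cite{KKT80}. At the other end, a continuum is $n$-homogeneous for all $n$ precisely when it is countable dense homogeneous \cite{Ung78}. In between no difference is known, and the first question below has been open since that time (see \cite{Ken84, HvM18}).
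\begin{enumerate}
\item\label{q1} Is every $2$-homogeneous continuum $n$-homogeneous for all $n$?
\item\label{q2} When is a closed $2$-transitive group of homeomorphisms of a continuum $n$-transitive for all $n$?
\end{enumerate}

The known positive results depend on local structure. Kennedy \cite{Ken84} answered Question~\ref{q1} for continua admitting a nontrivial homeomorphism that is the identity on a non-empty open set, while Ancel and Bellamy \cite{AB18} treated locally conical spaces. Question~\ref{q2} has been studied on the circle by Giblin and Markovic \cite{GM06} and on the sphere by Kwakkel and Tal \cite{KT}, using the topology of these particular spaces.

Here we make no local assumption. By the Effros theorem, in a $2$-homogeneous continuum a point can be moved to any sufficiently close point, with a distant point kept fixed, by a homeomorphism within $t$ of the identity. Let $N(t)$ be the number of pieces into which the continuum has to be cut for this to be possible inside each piece. We call the group \emph{moderate} if $N(t)\leq\exp(t^{-p})$ for some $p$ and all small $t$ (Definition~\ref{dfn:moderate}). Our main results are that Question~\ref{q1} has a positive answer whenever the homeomorphism group is moderate for some compatible metric (Theorem~\ref{thm:continua}), and that, away from the circle, local compactness is the only obstruction in Question~\ref{q2} for moderate groups (Theorem~\ref{thm:groups}). We do not know how to remove moderateness, so this falls short of a complete answer to Question~\ref{q1}.

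In Section~\ref{s.prelim} we fix notation and collect the classical theorems we need.

In Section~\ref{s.steps} we show that a group which is not locally compact gives rise to small closed relations, called \emph{steps}. If the group controls $n$ points, then a single step moves $n$ points at once, each in any way the relation allows, and one further point is dragged along inside the same relation. Any two points are joined by a word of arbitrarily small steps.

The heart of the paper is Section~\ref{s.shortening}. We move one point along a word and let two other points share the dragging. There are exponentially many ways to share it, so two of them give nearly the same outcome. After a small correction, both dragged points can then return home together along a shorter word. Repeating this moves the first point while the others end up almost where they began. The main difficulty is to keep the resulting homeomorphism close to the identity. We do this by grading and weighting the letters of a word, in such a way that the whole procedure traces out a word of bounded weight.

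Section~\ref{s.main} contains the induction on $n$. In Section~\ref{s.examples} we give concrete forms of the hypothesis, including one for the spectra of \cite{BBV24}, and we show that the other assumptions are needed. Section~\ref{s.concluding} says what remains open.

Three ideas are borrowed. Limits of homeomorphisms are viewed as closed relations, as in Uspenskij's work on Roelcke compactifications \cite{Usp01}. Steps, and the first time at which their products become large, are modelled on small subgroups and escape times in the solution of Hilbert's fifth problem \cite{MZ55}. The counting argument is in the spirit of the use of concentration on finite cubes for groups of measurable functions, due to Glasner and to Furstenberg and Weiss \cite{Gla98}.

\section{Preliminaries: Homeomorphism groups and the Effros theorem}\label{s.prelim}

Throughout, $(X,d)$ is a \emph{continuum}, by which we mean a compact connected metric space with more than one point. We give $\Homeo(X)$ the topology of uniform convergence and let $G$ be a closed subgroup, so that $G$ is a Polish group. For $g\in G$ and $\varepsilon>0$, put
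\[
\|g\|=\max_{x\in X}d(gx,x)\qquad\text{and}\qquad V_\varepsilon=\{g\in G:\|g\|<\varepsilon\}.
\]
Note that $\|g^{-1}\|=\|g\|$ and $\|gh\|\leq\|g\|+\|h\|$.

\subsection{Transitivity}

Let $F_n\subseteq X^n$ be the open set of tuples with distinct coordinates. A tuple is \emph{$\sigma$-separated} if any two of its coordinates are at distance at least $\sigma$. We call $G$
\begin{itemize}
\item \emph{$n$-transitive} if it has a single orbit in $F_n$;
\item \emph{locally $n$-transitive} if each of its orbits in $F_n$ is open.
\end{itemize}
Local $n$-transitivity implies local $m$-transitivity for $m\leq n$. As $X$ is connected, it also implies that $G$ is transitive on $X$.

\begin{thm}[Effros \cite{Eff65}]\label{thm:Effros}
If a Polish group acts continuously and transitively on a Polish space, then $Vy$ is a neighbourhood of $y$, for every point $y$ and every neighbourhood $V$ of the identity.
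\end{thm}

In particular, if $G$ is locally $n$-transitive and $\bar x_l,\bar x'_l$ converge to the same tuple in $F_n$, then there are $g_l\to\id$ in $G$ with $g_l\bar x_l=\bar x'_l$ for all large $l$. We will also use the following standard converse.

\begin{lemma}\label{lem:criterion}
If $V_\varepsilon\bar x$ is somewhere dense for all $\bar x\in F_n$ and $\varepsilon>0$, then $G$ is locally $n$-transitive.
\end{lemma}

\begin{proof}
Suppose $G\bar x$ is covered by countably many closed nowhere dense sets. By the Baire category theorem in $G$, one of them contains $gV_\varepsilon\bar x$ for some $g$ and $\varepsilon$, contrary to our assumption. So no orbit is meagre. An orbit $O$ is analytic, hence has the Baire property, and so the union $U$ of the open sets in which $O$ is comeagre is non-empty. As $U$ is invariant, it contains $O$. Any other orbit meeting $U$ would lie in the meagre set $U\setminus O$. Thus $O=U$.
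\end{proof}

\begin{thm}[Ungar \cite{Ung75, Ung78}; see also \cite{vM09}]\label{thm:Ungar}\
\begin{enumerate}
\item If $X$ is $2$-homogeneous, then $X$ is locally connected and $\Homeo(X)$ is $2$-transitive.
\item If no finite set separates $X$ and $\Homeo(X)$ is $n$-transitive for all $n$, then $X$ is countable dense homogeneous.
\end{enumerate}
\end{thm}

The next two facts are also known, and we only indicate where they come from.

\begin{lemma}\label{lem:separation}
If $X$ is $2$-homogeneous and is not a simple closed curve, then no finite set separates $X$.
\end{lemma}

\begin{proof}
If a finite set separates the locally connected continuum $X$, then $X$ has a local separating point, and by homogeneity every point is one. All but countably many local separating points of a continuum have order $2$ \cite[Chapter~III]{Why42}. By homogeneity again, every point has order $2$, so $X$ is a simple closed curve \cite[Chapter~IX]{Nad92}.
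\end{proof}

\begin{lemma}\label{lem:notLC}
If $X$ is homogeneous, then $\Homeo(X)$ is not locally compact.
\end{lemma}

\begin{proof}
Keesling \cite{Kee71} proved that the full homeomorphism group of a metric space is zero-dimensional whenever it is locally compact. It would then have a compact open subgroup $K$, by van Dantzig's theorem. The orbits of $K$ are open by Theorem~\ref{thm:Effros}, so $K$ is transitive. But a coset space of a profinite group is totally disconnected.
\end{proof}

\subsection{Moderate groups}

\begin{dfn}\label{dfn:moderate}
Let $G$ be $2$-transitive. For $\sigma,t>0$, let $N_\sigma(t)$ be the least size of a cover of $X$ by sets $P$ with the following property:
\begin{quote}
whenever $z,z'\in P$ and $d(y,z)\geq\sigma$, there is $g\in G$ with $\|g\|\leq t$, $gy=y$ and $gz=z'$.
\end{quote}
We call $G$ \emph{moderate} if for every $\sigma>0$ there is $p$ such that
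\[
\tag{Moderate}\label{Moderate}\log_2 N_\sigma(t)\leq t^{-p}\qquad\text{for all sufficiently small }t.
\]
\end{dfn}

The numbers $N_\sigma(t)$ are always finite, by Theorem~\ref{thm:Effros} and compactness. Only their rate of growth is being restricted.

\section{Steps and words}\label{s.steps}

In this section and the next, we fix $n\geq2$ and assume that $G$ is $2$-transitive, locally $n$-transitive and not locally compact.

\subsection{Steps}

We say that a sequence $(g_l)$ in $G$ \emph{accumulates in} a closed relation $\Theta\subseteq X\times X$ if $(x,x')\in\Theta$ whenever $x_l\to x$ and $g_lx_l\to x'$ along some subsequence.

\begin{dfn}
A \emph{$\delta$-step} is a closed reflexive symmetric relation $\tau\subseteq X\times X$ such that
\begin{enumerate}
\item $d(x,x')\leq\delta$ for all $(x,x')\in\tau$, and
\item\label{itm:lifting} whenever $(x_1,x'_1),\ldots,(x_n,x'_n)\in\tau$ and $d(x_i,x_j)>\delta$ for all $i\neq j$, there is a sequence $(g_l)$ in $G$ which accumulates in $\tau$ and satisfies $g_lx_j\to x'_j$ for all $j$.
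\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:conjugate}
Let $\tau$ be a $\delta$-step and $g\in G$. If $d(x,x')\leq\delta$ implies $d(gx,gx')\leq\delta'$, then $g\tau=\{(gx,gx'):(x,x')\in\tau\}$ is a $\delta'$-step. In particular, $g\tau$ is a $(\delta+2\|g\|)$-step.
\end{lemma}

\begin{proof}
If $d(gx_i,gx_j)>\delta'$ then $d(x_i,x_j)>\delta$. So we may apply \ref{itm:lifting} to $\tau$ and conjugate the resulting sequence by $g$.
\end{proof}

\begin{lemma}\label{lem:exists}
For every $\delta>0$, some $\delta$-step contains a pair of distinct points.
\end{lemma}

\begin{proof}
The symmetric set $V_{\delta/2}$ is not equicontinuous, since otherwise its closure in $G$ would be compact, by the Arzel\`a--Ascoli theorem. So there are $h_l\in V_{\delta/2}$ and points $u_l,u'_l$ with a common limit such that $h_lu_l\to a$ and $h_lu'_l\to a'$, where $a\neq a'$. We may assume that the graphs of the $h_l$ converge in the Hausdorff metric to some $\rho\subseteq X\times X$. Put
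\[
\tau=\{(x,x'):\exists v\ ((v,x)\in\rho\text{ and }(v,x')\in\rho)\}.
\]
This relation is closed and symmetric, and it contains $(a,a')$. It is reflexive because each $h_l$ is onto. As $d(v,x)\leq\delta/2$ for $(v,x)\in\rho$, we have $d(x,x')\leq\delta$ for $(x,x')\in\tau$.

Now take pairs $(x_j,x'_j)$ as in \ref{itm:lifting}, with witnesses $v_j$. The $v_j$ are distinct, since $d(x_i,x_j)>\delta$. Choose $v_{j,l}\to v_j$ and $v'_{j,l}\to v_j$ with $h_lv_{j,l}\to x_j$ and $h_lv'_{j,l}\to x'_j$. By local $n$-transitivity there are $e_l\to\id$ and $f_l\to\id$ such that, for all $j$ and all large $l$,
\[
e_lx_j=h_lv_{j,l}\qquad\text{and}\qquad f_lv_{j,l}=v'_{j,l}.
\]
Then $g_l=h_lf_lh_l^{-1}e_l$ satisfies $g_lx_j\to x'_j$. Suppose $y_l\to y$ and $g_ly_l\to y'$ along a subsequence. Along a further subsequence, $h_l^{-1}e_ly_l$ converges to some $v$, and hence so does $f_lh_l^{-1}e_ly_l$. Applying $h_l$ to these two sequences shows that $(v,y)\in\rho$ and $(v,y')\in\rho$. Thus $(g_l)$ accumulates in $\tau$.
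\end{proof}

\begin{prp}\label{prp:connected}
For every $\delta>0$, any two points of $X$ are joined by a finite sequence of points in which each consecutive pair belongs to some $\delta$-step.
\end{prp}

\begin{proof}
Fix $x\in X$. By Lemma~\ref{lem:exists} we have $(1/j)$-steps $\tau_j$ containing pairs $(a_j,a'_j)$ of distinct points, and we may assume that $a_j\to a$. Take $g\in G$ with $ga=x$ and $e_j\to\id$ with $e_ja_j=a$. The maps $ge_j$ are equicontinuous. So by Lemma~\ref{lem:conjugate}, for large $j$, the relation $\tau=ge_j\tau_j$ is a $(\delta/2)$-step containing a pair $(x,x')$ with $x'\neq x$.

For every $x''$ close enough to $x$, there is $h\in V_{\delta/4}$ with $hx=x''$ and $hx'=x'$. Then $(x'',x')$ belongs to the $\delta$-step $h\tau$. Hence the equivalence relation generated by all $\delta$-steps has open classes. As $X$ is connected, there is only one class.
\end{proof}

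\subsection{Words}

Fix $\delta>0$. A \emph{word} is a finite sequence $w=\lambda_1\cdots\lambda_m$, read from left to right, in which each letter is either a $\delta$-step or an element of $G$. Letters of the second kind are called \emph{jumps}. A \emph{path along $w$} is a sequence $x_0,\ldots,x_m$ such that $(x_{i-1},x_i)\in\lambda_i$ if $\lambda_i$ is a step, and $x_i=\lambda_ix_{i-1}$ if $\lambda_i$ is a jump. The pairs $(x_0,x_m)$ arising in this way form a closed relation $\Theta_w$, and we define
\[
\tag{Reach}\reach(w)=\max\{d(x,x'):(x,x')\in\Theta_w\}.
\]
Clearly $\reach(vw)\leq\reach(v)+\reach(w)$.

The word $w^{-1}$ is obtained by reversing $w$ and inverting its jumps. Its paths are the reversed paths along $w$. A \emph{thinning} of $w$ is obtained by erasing some of its steps and none of its jumps. Since steps are reflexive, $\Theta_v\subseteq\Theta_w$ for every thinning $v$ of $w$.

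\begin{dfn}
A tuple $\bar x\in X^{n+1}$ is \emph{carried} to $\bar x'$ along $w$ if there is a sequence $(g_l)$ in $G$ which accumulates in $\Theta_w$ and satisfies $g_l\bar x\to\bar x'$.
\end{dfn}

For example, $\bar x$ is carried to $c\bar x$ along any jump $c$.

\begin{lemma}\label{lem:carry}\
\begin{enumerate}
\item\label{itm:compose} If $\bar x$ is carried to $\bar x'$ along $v$, and $\bar x'$ to $\bar x''$ along $w$, then $\bar x$ is carried to $\bar x''$ along $vw$.
\item\label{itm:small} If $\bar x$ is carried to $\bar x'$ along $w$, then $(x_j,x'_j)\in\Theta_w$ for all $j$, and $\bar x'\in\cl(V_\varepsilon\bar x)$ for all $\varepsilon>\reach(w)$.
\item\label{itm:drag} Let $\bar x$ be $\sigma$-separated, where $\sigma>\delta$, let $\tau$ be a $\delta$-step and fix an index $i$. Given $x'_j$ with $(x_j,x'_j)\in\tau$ for all $j\neq i$, there is $x'_i$ such that $\bar x$ is carried to $\bar x'$ along $\tau$.
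\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:compose}: Let $(g_l)$ and $(h_l)$ be the two witnessing sequences. As each $h_m$ is continuous, we can choose $l(m)$ increasing so fast that $h_mg_{l(m)}\bar x\to\bar x''$. By compactness, $(h_mg_{l(m)})$ accumulates in $\Theta_{vw}$.

\ref{itm:small}: The first claim is immediate. The second holds because $\limsup\|g_l\|\leq\reach(w)$, again by compactness.

\ref{itm:drag}: Apply the definition of a step to the $n$ pairs $(x_j,x'_j)$ with $j\neq i$, and pass to a subsequence along which $g_lx_i$ converges.
\end{proof}

In the situation of \ref{itm:drag} we say that the $i$th coordinate is \emph{dragged}. We have no control over where it goes, except that it moves within $\tau$. Since $\tau$ is reflexive, any of the other coordinates may be kept still.

\section{Shortening words}\label{s.shortening}

We write $(n+1)$-tuples as $(x,y,z,\bar u)$, where $\bar u$ is empty if $n=2$. Our aim is to move $x$ while leaving the remaining coordinates almost unchanged.

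\subsection{One round}

\begin{lemma}\label{lem:round}
Let $\delta<\sigma$ and $t>0$. Let $w$ be a word with $m\geq1$ steps, where $m\geq4\log_2N_\sigma(t)$, and let $(x,q)\in\Theta_w$. Consider the words
\[
w\,c\,v^{-1},\qquad\text{where $\|c\|\leq t$ and $v$ is a thinning of $w$.}
\]
Suppose all their initial segments have reach at most $\rho$, and $(x,y,z,\bar u)$ is $(\sigma+2\rho)$-separated. Then we can choose $c$ and $v$ so that $v$ has at most $9m/10$ steps and $(x,y,z,\bar u)$ is carried along $wcv^{-1}$ to a tuple $(x',y,z,\bar u')$, where
\begin{enumerate}
\item $(x',q)\in\Theta_{vc^{-1}}$, and
\item $\bar u'$ is obtained from $\bar u$ by applying just the jumps of $wcv^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every tuple that occurs below is carried from the given one along an initial segment of some $wcv^{-1}$. It is therefore $\sigma$-separated, and Lemma~\ref{lem:carry}\ref{itm:drag} applies to it.

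Fix a path along $w$ from $x$ to $q$, and number the steps of $w$ from $1$ to $m$. For each $A\subseteq\{1,\ldots,m\}$, we carry the tuple along $w$ as follows. At a jump, we apply the jump to the whole tuple. At the $i$th step, the first coordinate follows the fixed path, the second is dragged if $i\in A$, the third is dragged if $i\notin A$, and all other coordinates are kept still. We arrive at a tuple $(q,y_A,z_A,f\bar u)$, where $f$ is the composite of the jumps of $w$. Note that $y$ has reached $y_A$ using only the steps in $A$, while $z$ has reached $z_A$ using only the steps outside $A$.

Take a cover of size $N_\sigma(t)\leq2^{m/4}$ as in Definition~\ref{dfn:moderate}. One of its members contains $z_A$ for at least $2^{3m/4}$ sets $A$. A Hamming ball of radius $m/5$ has at most $2^{H(1/5)m}<2^{3m/4}$ elements, where $H(1/5)=0.72\ldots$ is the binary entropy. So two of these sets, say $A$ and $B$, differ in more than $m/5$ places. Swapping them if necessary, we may assume that $|B\setminus A|\geq m/10$. Since $d(y_A,z_A)\geq\sigma$, there is $c\in G$ with
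\[
\|c\|\leq t,\qquad cy_A=y_A\qquad\text{and}\qquad cz_A=z_B.
\]
The given tuple is thus carried along $wc$ to $(cq,y_A,z_B,cf\bar u)$.

Let $v$ be obtained from $w$ by erasing the steps in $B\setminus A$. None of them was used to get from $y$ to $y_A$, and none was used to get from $z$ to $z_B$. So there are paths along $v$ from $y$ to $y_A$ and from $z$ to $z_B$. Now carry the tuple along $v^{-1}$. The second and third coordinates follow these two paths backwards, and at each step we drag the first coordinate and keep the others still. We arrive at $(x',y,z,f^{-1}cf\bar u)$, where $(cq,x')\in\Theta_{v^{-1}}$. Equivalently, $(x',q)\in\Theta_{vc^{-1}}$.
\end{proof}

We call this operation a \emph{round}. It \emph{executes} the word $wcv^{-1}$, and it replaces $w$ by $vc^{-1}$ as the word that remains to be travelled to reach $q$.

\subsection{Graded words}

The number of rounds we need will be unbounded, so it is not enough to estimate the reach of each round separately. Instead we set up a class of words that is stable, up to a bounded factor, under the whole procedure.

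Assume from now on that $G$ is moderate. Fix $\sigma>0$ and a positive integer $p$ satisfying \eqref{Moderate}. Put $L=2\cdot4^p$ and choose an integer $T$ with $(9/10)^T\leq1/(2L)$. For a small parameter $\vartheta>0$, let
\[
k=\lceil4\vartheta^{-p}\rceil,\qquad\delta=\vartheta/k\qquad\text{and}\qquad t_r=4^{-r}\vartheta.
\]
Words are now formed from $\delta$-steps for this $\delta$. If $\vartheta$ is small enough then $\delta<\sigma$ and, by \eqref{Moderate},
\begin{equation}\label{eq:threshold}
4\log_2N_\sigma(t_r)\leq4^{pr}k\qquad\text{for all }r\geq0.
\end{equation}

\begin{dfn}
Suppose each letter of a word is assigned a \emph{level} $r\in\{0,1,2,\ldots\}$. The \emph{weight} of a letter of level $r$ is
\[
\frac{1}{L^rk}\quad\text{for a step},\qquad\qquad\frac{2^r\|c\|}{\vartheta}\quad\text{for a jump }c,
\]
and the weight of the word is the sum of the weights of its letters. The word is \emph{graded} if its levels are non-increasing from left to right and each letter has weight at most $1$. We let $\mu(R)$ be the supremum of the reaches of graded words which have weight at most $1$ and all levels at most $R$.
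\end{dfn}

Lowering the level of a letter by one multiplies the weight of a step by $L$ and halves the weight of a jump. This is the reason for the definition: rounds remove steps but never remove jumps.

\begin{lemma}\label{lem:weights}\
\begin{enumerate}
\item\label{itm:zero} A graded word of weight $W$ with all levels $0$ has reach at most $W\vartheta$. In any graded word of weight $W$, the norms of the jumps sum to at most $W\vartheta$.
\item\label{itm:split} A graded word of weight at most $W$ with all levels at most $R$ has reach at most $(2W+1)\mu(R)$.
\item\label{itm:double} $\mu(R+1)\leq(2L+1)\mu(R)$.
\item\label{itm:large} $\mu(R)=\diam X$ for all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:zero} is immediate from the definition and the choice of $\delta$. For \ref{itm:split}, cut the word from the left into maximal segments of weight at most $1$. Any two consecutive segments have total weight greater than $1$, so there are at most $2W+1$ segments. For \ref{itm:double}, lower the letters of level $R+1$ to level $R$. A graded word of weight at most $1$ becomes a graded word of weight at most $L$, to which \ref{itm:split} applies. For \ref{itm:large}, Proposition~\ref{prp:connected} gives a word of steps joining two points at distance $\diam X$. This has weight at most $1$ once all its letters are given a large enough level.
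\end{proof}

The constants
\[
C_1=2(L+T+1),\qquad C_2=T(2C_1+2T+1)\qquad\text{and}\qquad C=(2C_2+1)(2L+1)
\]
depend only on $p$. In particular they do not depend on $\vartheta$.

\begin{prp}\label{prp:approx}
Let $0<\eta<\diam X$ satisfy $C\eta\leq\sigma/2$. For every sufficiently small $\vartheta$, there are $a,a'\in X$ with $d(a,a')>\eta$ and the following property. Every $3\sigma$-separated $(n+1)$-tuple $(a,\bar y)$ is carried, along a word of reach at most $C\eta$, to a tuple that is coordinatewise within $C_2\vartheta$ of $(a',\bar y)$.
\end{prp}

\begin{proof}
Take $\vartheta\leq\eta$, so that $\mu(0)\leq\eta$. By Lemma~\ref{lem:weights} there is a least $R$ with $\mu(R)>\eta$, and it satisfies $\mu(R)\leq(2L+1)\eta$. Consequently,
\begin{equation}\label{eq:reach}
\reach(w)\leq C\eta\quad\text{for all graded $w$ of weight $\leq C_2$ and levels $\leq R$.}
\end{equation}
Choose a graded word of weight at most $1$ and levels at most $R$ with a path from $a$ to $a'$, where $d(a,a')>\eta$. Write this word as $w_Rw_{R-1}\cdots w_0$, where $w_r$ consists of the letters of level $r$, and let $\alpha_r$ be the weight of $w_r$. Thus $\sum_r\alpha_r\leq1$.

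Let $(a,\bar y)=(a,y,z,\bar u)$ be $3\sigma$-separated. We proceed in stages $r=R,R-1,\ldots,1$. At the start of stage $r$ we have a current tuple $(x,y,z,\bar u')$ and a word $b_r$ of level $r$, called the \emph{block}, such that there is a path from $x$ to $a'$ along
\[
b_r\,w_{r-1}\cdots w_0.
\]
Initially the current tuple is the given one, and $b_R=w_R$.

In stage $r$, let $q$ be the point which this path reaches at the end of the block. As long as the block has at least $4^{pr}k$ steps, and at most $T$ times in all, we apply Lemma~\ref{lem:round} to the block with $t=t_r$. The block has enough steps for this, by \eqref{eq:threshold}, and we check the separation hypothesis below. Each round updates the current tuple and replaces the block by $vc^{-1}$. All letters of the new block and of the executed word are given level $r$. Note that the new jumps $c$ and $c^{-1}$ have weight at most $2^rt_r/\vartheta=2^{-r}$. When the rounds are over, we lower the block to level $r-1$ and append $w_{r-1}$ to form $b_{r-1}$.

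Let $W_r$ be the weight of $b_r$, and write $W_r=S_r+J_r$ for the contributions of steps and jumps. At the end of stage $r$, either the number of steps has been divided by at least $2L$, or it is less than $4^{pr}k$. Before lowering, the steps therefore have total weight at most $S_r/(2L)+2^{-r}$, and the jumps have total weight at most $J_r+T2^{-r}$. It follows that
\[
W_{r-1}\leq\tfrac12W_r+(L+T)2^{-r}+\alpha_{r-1}.
\]
Since $W_R=\alpha_R$, summing these inequalities shows that the weights of all the blocks $b_r$ formed so far satisfy
\begin{equation}\label{eq:sum}
\sum_rW_r\leq2(L+T+1)=C_1.
\end{equation}

Throughout stage $r$ the block has weight at most $W_r+T2^{-r}$. Whatever $c$ and $v$ are chosen, a round in this stage thus executes a word of weight at most $2W_r+(2T+1)2^{-r}$. As the stages are taken in decreasing order of level, the concatenation of all words executed so far is graded. By \eqref{eq:sum}, its weight is at most $T(2C_1+2T+1)=C_2$, and this bound still holds if we append any possible word for the next round.

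So by \eqref{eq:reach}, the current tuple is always coordinatewise within $C\eta$ of the given one, and all initial segments of a possible next round have reach at most $C\eta$. The current tuple is then $(3\sigma-2C\eta)$-separated, and $3\sigma-2C\eta\geq\sigma+2C\eta$. This is the separation hypothesis of Lemma~\ref{lem:round} with $\rho=C\eta$, so the construction never breaks down.

After stage $1$, the given tuple has been carried along a word of reach at most $C\eta$ to some $(x,y,z,\bar u')$, where $(x,a')\in\Theta_{b_0}$. By Lemma~\ref{lem:weights}\ref{itm:zero} and \eqref{eq:sum}, we have $d(x,a')\leq C_1\vartheta\leq C_2\vartheta$. The coordinates of $\bar u$ have been moved only by the jumps of the executed word, and hence by at most $C_2\vartheta$.
\end{proof}

\subsection{Free pairs}

Letting $\vartheta$ tend to $0$ now removes the error.

\begin{cor}\label{cor:free}
For every $\sigma>0$ there are distinct $a,a'\in X$ such that, for all $4\sigma$-separated $(n+1)$-tuples $(a,\bar y)$,
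\[
\tag{Free}\label{Free}(a',\bar y)\in\cl(V_\sigma(a,\bar y)).
\]
\end{cor}

\begin{proof}
Fix $\eta$ as in Proposition~\ref{prp:approx} and apply that result to a sequence $\vartheta_l\to0$. We may assume that the resulting pairs $(a_l,a'_l)$ converge to some $(a,a')$, necessarily with $d(a,a')\geq\eta$. Choose $e_l\to\id$ with $e_la=a_l$.

If $(a,\bar y)$ is $4\sigma$-separated, then $(a_l,e_l\bar y)$ is $3\sigma$-separated for large $l$. It is therefore carried, along a word of reach at most $\sigma/2$, to a tuple within $C_2\vartheta_l$ of $(a'_l,e_l\bar y)$. By Lemma~\ref{lem:carry}\ref{itm:small}, this tuple lies in $\cl(V_\sigma(a,\bar y))$ as soon as $\|e_l\|<\sigma/4$. These tuples converge to $(a',\bar y)$.
\end{proof}

\section{Multiple transitivity}\label{s.main}

\begin{prp}\label{prp:induction}
Let $G$ be $2$-transitive, moderate and not locally compact, and let $n\geq2$. If $G$ is locally $n$-transitive, then it is locally $(n+1)$-transitive.
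\end{prp}

\begin{proof}
Apply Corollary~\ref{cor:free} to a sequence $\sigma_j\to0$. We may assume that the first points of the resulting pairs $(a_j,a'_j)$ converge to some $x\in X$.

By Lemma~\ref{lem:criterion}, it is enough to show that $V_\varepsilon\bar x$ is somewhere dense for all $\bar x\in F_{n+1}$ and $\varepsilon>0$. Whether this holds for all $\varepsilon$ depends only on the orbit of $\bar x$. As $G$ is transitive on $X$, we may therefore assume that $\bar x=(x,\bar y)$. Let $\varepsilon$ be so small that $\bar x$ is $10\varepsilon$-separated. We will show that $\cl(V_{5\varepsilon}\bar x)$ has non-empty interior.

By Theorem~\ref{thm:Effros}, we can take $j$ so large that $\sigma_j\leq\varepsilon$ and $a_j=fx$ for some $f\in V_\varepsilon$. Write $(a,a')=(a_j,a'_j)$ and $\bar b=f\bar y$. By the same theorem, there are open sets $U\ni a$ and $U'\ni a'$ with $U\times U'\subseteq V_\varepsilon(a,a')$. Choose $0<\varepsilon'\leq\varepsilon$ with $V_{\varepsilon'}a\subseteq U$.

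Take any $g\in V_{\varepsilon'}$ and $q\in U'$. There is $h\in V_\varepsilon$ with $ha=ga$ and $ha'=q$. The tuple
\[
h^{-1}gf\bar x=(a,h^{-1}g\bar b)
\]
is $4\varepsilon$-separated, so \eqref{Free} gives $(a',h^{-1}g\bar b)\in\cl(V_{4\varepsilon}\bar x)$. Applying $h$, we get $(q,g\bar b)\in\cl(V_{5\varepsilon}\bar x)$. Hence
\[
U'\times V_{\varepsilon'}\bar b\subseteq\cl(V_{5\varepsilon}\bar x).
\]
By local $n$-transitivity, $V_{\varepsilon'}\bar b$ is a neighbourhood of $\bar b$ in $X^n$, and we are done.
\end{proof}

We can now answer Question~\ref{q2} for moderate groups.

\begin{thm}\label{thm:groups}
Let $X$ be a continuum and let $G$ be a closed, $2$-transitive, moderate subgroup of $\Homeo(X)$. If $G$ is not locally compact, then $G$ is locally $n$-transitive for every $n$. If moreover $X$ is not a simple closed curve, then $G$ is $n$-transitive for every $n$.
\end{thm}

\begin{proof}
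The first claim follows from Proposition~\ref{prp:induction} by induction. For the second, suppose $G$ is $n$-transitive and let $Y\subseteq X$ have $n$ elements. By local $(n+1)$-transitivity, the pointwise stabiliser of $Y$ has open orbits on $X\setminus Y$. This set is connected, by Lemma~\ref{lem:separation}, so there is just one orbit. Thus $G$ is $(n+1)$-transitive.
\end{proof}

For the full homeomorphism group, the locally compact case does not arise.

\begin{thm}\label{thm:continua}
Let $X$ be a $2$-homogeneous continuum. If $\Homeo(X)$ is moderate for some compatible metric, then $X$ is $n$-homogeneous for every $n$ and countable dense homogeneous.
\end{thm}

\begin{proof}
The conclusion is classical for the circle. Otherwise, $\Homeo(X)$ is $2$-transitive by Theorem~\ref{thm:Ungar} and not locally compact by Lemma~\ref{lem:notLC}. It is therefore $n$-transitive for every $n$, by Theorem~\ref{thm:groups}. Countable dense homogeneity now follows from Lemma~\ref{lem:separation} and Theorem~\ref{thm:Ungar}.
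\end{proof}

\section{Examples}\label{s.examples}

\subsection{Effros moduli}

Let $\cov(s)$ be the least number of sets of diameter at most $s$ needed to cover $X$. For $s<\sigma$, let $\omega_\sigma(s)$ be the infimum of those $t$ such that, whenever $d(z,z')\leq s$ and $d(y,z)\geq\sigma$, some $g\in G$ with $\|g\|\leq t$ fixes $y$ and takes $z$ to $z'$. For $2$-transitive $G$, the Effros theorem says that $\omega_\sigma(s)\to0$ as $s\to0$. Directly from the definitions,
\begin{equation}\label{eq:modulus}
\omega_\sigma(s)<t\qquad\Rightarrow\qquad N_\sigma(t)\leq\cov(s).
\end{equation}

\begin{cor}\label{cor:moduli}
Let $X$ be a $2$-homogeneous continuum and $G=\Homeo(X)$. Then $X$ is countable dense homogeneous if either of the following holds for some compatible metric.
\begin{enumerate}
\item\label{itm:log} $X$ has finite upper box dimension, and for every $\sigma$ there is $c>0$ with $\omega_\sigma(s)=O((\log1/s)^{-c})$.
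\item\label{itm:Holder} $\log\cov(s)=O(s^{-q})$ for some $q$, and for every $\sigma$ there is $c>0$ with $\omega_\sigma(s)=O(s^c)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:modulus}, $\log N_\sigma(t)$ is $O(t^{-1/c})$ in the first case and $O(t^{-q/c})$ in the second. Apply Theorem~\ref{thm:continua}.
\end{proof}

The conditions on $\cov$ can always be met by a choice of metric. Any embedding into the Hilbert cube, with the metric $\sum_i2^{-i}|x_i-y_i|$, gives $\log\cov(s)=O((\log1/s)^2)$. A finite-dimensional continuum embeds in a Euclidean space and so acquires finite upper box dimension.

\subsection{Spectra of graphs}

Let $X$ be the spectrum of a star-refining, edge-faithful, co-bijective sequence of finite graphs, in the sense of \cite[\S4]{BBV24}. All we need is that the vertices of the $m$th graph form an open cover $\mathcal C_m$ of $X$, with the following properties. Every open cover is refined by some $\mathcal C_m$, and the union of the members of $\mathcal C_{m+1}$ meeting a given member of $\mathcal C_{m+1}$ lies in a member of $\mathcal C_m$. We may assume that $\mathcal C_0=\{X\}$. Let $U_m$ be the set of pairs of points lying in a common member of $\mathcal C_m$.

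\begin{cor}\label{cor:spectra}
Suppose that the spectrum $X$ is a $2$-homogeneous continuum and that, for every $l$, there is a function $\lambda\colon\mathbb N\to\mathbb N$ such that
\begin{enumerate}
\item $\log|\mathcal C_{\lambda(m)}|$ grows at most exponentially in $m$, and
\item whenever $(z,z')\in U_{\lambda(m)}$ and $(y,z)\notin U_l$, some homeomorphism with graph contained in $U_m$ fixes $y$ and takes $z$ to $z'$.
\end{enumerate}
Then $X$ is $n$-homogeneous for every $n$ and countable dense homogeneous.
\end{cor}

\begin{proof}
We have $U_{m+1}\circ U_{m+1}\circ U_{m+1}\subseteq U_m$, and the $U_m$ form a base of neighbourhoods of the diagonal. The metrisation lemma \cite[Lemma~6.12]{Kel55} thus yields a compatible metric with $U_m\subseteq\{d<2^{-m}\}\subseteq U_{m-1}$ for $m\geq1$. Given $\sigma$, choose $l\geq1$ with $2^{-l}\leq\sigma$. Then $N_\sigma(2^{-m})\leq|\mathcal C_{\lambda(m)}|$, so $\Homeo(X)$ is moderate and Theorem~\ref{thm:continua} applies.
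\end{proof}

For instance, if the graphs grow at most exponentially in size, then $\lambda$ may itself be any exponential function. A back-and-forth argument for two points can therefore lose exponentially many levels and still imply the result for every finite number of points.

\subsection{The other hypotheses}

\begin{xpl}
The locally compact case in Theorem~\ref{thm:groups} does occur. The collineation group $\mathrm{PGL}_3(\mathbb R)$ of the real projective plane is closed and $2$-transitive. Its orbit maps to $F_2$ are submersions, so $\omega_\sigma(s)=O(s)$ and the group is moderate. It is not $3$-transitive, since it preserves collinearity.
\end{xpl}

\begin{xpl}
Connectedness is also needed. Let $G$ be the group of affine homeomorphisms of the Cantor set $\mathbb F_3^{\mathbb N}$, where the distance between two sequences is $2^{-m}$ if they first differ at place $m$. This group is closed and $2$-transitive. It is not locally compact, as every neighbourhood of the identity contains all permutations of the coordinates beyond some point.

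Suppose $y$ and $z$ differ at some place before $m$, while $z$ and $z'$ agree before $m$. Take a linear functional $\varphi$ of the coordinates before $m$ with $\varphi(z-y)=1$. Then $x\mapsto x+\varphi(x-y)(z'-z)$ belongs to $G$, has norm at most $2^{-m}$, fixes $y$ and takes $z$ to $z'$. So $G$ is moderate. However, it preserves the closed nowhere dense relation $x+y+z=0$, and hence is not locally $3$-transitive.
\end{xpl}

\section{Concluding remarks}\label{s.concluding}

Question~\ref{q1} remains open in general. By Theorem~\ref{thm:continua}, a counterexample would have to be extreme in the following sense. For every compatible metric there would be some $\sigma$ such that $\log N_\sigma(t)$ is not bounded by any power of $1/t$. In particular, in every metric of finite upper box dimension, its Effros modulus for pairs would fail to be $O((\log1/s)^{-c})$ for every $c>0$.

Moderateness enters the proof only through \eqref{eq:threshold}. It ensures that the correction needed to shorten a word of $m$ steps can be taken of norm $O(m^{-c})$ for some $c>0$. For an arbitrary $2$-transitive group, Lemma~\ref{lem:round} still gives corrections whose norms tend to $0$ as $m$ grows, but we are unable to control their cumulative effect. We do not know whether every $2$-homogeneous continuum has a compatible metric for which its homeomorphism group is moderate, nor whether Theorem~\ref{thm:groups} holds without this assumption.

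\end{document}
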